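# Causal decompositions of unitaries via quantum and classical control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unitary with several inputs and outputs has a *causal structure*, which records which inputs influence which outputs. A circuit has a *compositional structure*, which records which inputs are joined to which outputs by a path. Lorenz and Barrett conjectured that every finite-dimensional unitary has a circuit, possibly involving direct sums, for which the two agree. We show that the conjecture is false, and that it becomes true when gates may be channels and an arbitrarily small error is allowed. Our results are: (1) with quantum control alone: a permutation on seven qubits that such circuits cannot even approximate; (2) with channels, exactly: a unitary with four inputs and four outputs, the fewest possible, that has no such circuit of any finite dimension; (3) with channels, approximately: such a circuit for every unitary, made of one shared state and two layers of gates.

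## 1. Introduction

There are two ways to say that an input $i$ of a quantum process does not affect an output $j$. In the *causal* approach, one asks that the observables of $j$, taken back to the input in the Heisenberg picture, commute with those of $i$. In the *compositional* approach, one exhibits a circuit for the process with no path from $i$ to $j$. The second condition implies the first, and for a single pair $(i,j)$ they are equivalent [ESW02, SW05].

A *causal decomposition* of a unitary is one circuit that displays all of its no-influence relations at once. Ordinary unitary circuits are not enough for this. Lorenz and Barrett therefore added direct sums, so that gates may branch coherently on a shared index, and conjectured that every unitary then has a causal decomposition [LB21]. In programming terms, what they added is quantum control.

For example, the following unitary is defined by pattern matching on three control qubits, where $y$ ranges over $\{0,1\}$:

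$$
U_{\mathrm{sum}}\triangleq\left\{\begin{array}{lcl}
|y10\rangle\otimes|q,c_1,c_2,c_3\rangle&\mapsto&|y10\rangle\otimes|c_1,q,c_2,c_3\rangle\\
|0y1\rangle\otimes|q,c_1,c_2,c_3\rangle&\mapsto&|0y1\rangle\otimes|c_2,c_1,q,c_3\rangle\\
|10y\rangle\otimes|q,c_1,c_2,c_3\rangle&\mapsto&|10y\rangle\otimes|c_3,c_1,c_2,q\rangle\\
|yyy\rangle\otimes|q,c_1,c_2,c_3\rangle&\mapsto&|yyy\rangle\otimes|q,c_1,c_2,c_3\rangle
\end{array}\right\}
$$

The $j$-th control qubit does not influence the register that initially holds $c_j$. We will see that quantum control alone cannot display these three facts in one circuit. A variant of this unitary defeats every finite-dimensional circuit of channels.

### Our Contributions

We take our two-layer presentation of circuits from the language of Dave, Lemonnier, Péchoux and Zamdzhiev [DLPZ25]. That language has a pure layer of Hilbert spaces and isometries, for quantum control, and a mixed layer of von Neumann algebras and channels, for classical control. A strict monoidal functor $\mathcal B$ joins the two. A variable of the mixed layer holds no quantum data: it points to a tensor factor of a pure term, through a permutation that is itself a pure program.

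Passing between the layers along $\mathcal B$ lets us treat the various notions of circuit together. Our encoding (§4.1) has a loosely similar pointer, which is put in superposition. The same pointer can then serve as a classical control for some parties and as a quantum control for another. We obtain three results.

1. **Quantum control alone fails by a constant** (Theorem 3.2). Every extended circuit that displays the three relations above is at distance at least $1/12$ from $U_{\mathrm{sum}}$.
2. **Exact decompositions fail for all channels** (Theorem 3.8). An explicit unitary $U_t$, with four inputs and four outputs, has no causal decomposition with finite-dimensional wires. This holds even if ancillas, measurements, discarding and shared entanglement are allowed.
3. **Approximate decompositions always exist** (Theorem 4.6). Every unitary is a limit of circuits of channels whose paths are exactly its influences.

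The third result rests on a coding theorem (Theorem 4.4). Any finite family of subalgebras can be encoded, with arbitrarily small error, so that commuting members act on disjoint tensor factors.

### Related Work

Lorenz and Barrett prove their conjecture for all unitaries with at most three inputs or at most three outputs, and for some cases with four of each [LB21]. Our counterexamples are therefore minimal in both numbers. Their extended circuits were given a formal semantics as routed circuits in [VKB21]. Routed decompositions exist for one-dimensional quantum cellular automata of radius $r$ on at least $4r+1$ sites [VMA25]. Van der Lugt and Lorenz characterize the relations for which ordinary unitary circuits always suffice, and report the general problem as open [vdLL26].

Arrighi, Nesme and Werner implement any causal unitary by local swaps [ANW11], a device that we reuse. Their gates overlap, so their circuit generally has paths where there is no influence. Dolev shows that a given circuit can be flattened to one round of communication, up to arbitrarily small error and without adding paths [Dol19]. His construction needs a circuit to start from, whereas ours starts from commutation relations alone.

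The closest result to Theorem 3.8 is due to Folkertsma, Grinko, Muuss and Speelman [FGMS26]. They show that a controlled phase with transcendental $e^{i\theta}$ has no exact one-round protocol with finite-dimensional resources. The idea of excluding all finite dimensions at once through the rigidity of exact protocols at a transcendental parameter is theirs. Their theorem concerns one fixed circuit shape, and a controlled phase does have a causal decomposition, with a single gate. We need an obstruction for every shape allowed by the causal structure. Our first-order argument is also in the spirit of [EK09].

The unitary $U_{\mathrm{sum}}$ is a reversible form of a summoning task of Hayden and May [HM16], with the control patterns of the three-party process in [BW16]. Our encoding builds on port-based teleportation [IH08, BK11] and on the use of a reference frame to make a code covariant [HNPS21]. Theorem 4.4 is an approximate analogue, for subalgebras, of quantum secret sharing with general access structures [Got00].

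| | Unitaries | Gates | Error | Decomposition |
|---|---|---|---|---|
| [ESW02, SW05] | one no-influence relation | unitary | $0$ | ✓ |
| [LB21] | at most 3 inputs or 3 outputs | extended | $0$ | ✓ |
| [VMA25] | 1D cellular automata | routed | $0$ | ✓ |
| [vdLL26] | relations avoiding one $3\times3$ pattern | unitary | $0$ | ✓ |
| **Theorem 3.2** | $U_{\mathrm{sum}}$ | extended | $<1/12$ | ✗ |
| **Theorem 3.8** | $U_t$ | all channels | $0$ | ✗ |
| **Theorem 4.6** | all | all channels | any $\varepsilon>0$ | ✓ |

*Figure 1. Results on causal decompositions.*

## 2. Pure and Mixed Circuits

We define causal structure (§2.1), circuits under quantum control (§2.2), and circuits of channels (§2.3). As in the conjecture, all Hilbert spaces are finite-dimensional and nonzero. A *subalgebra* of $\mathcal B(H)$ is a unital $*$-subalgebra. We identify an operator on a tensor factor with its extension by the identity, and we leave permutations of factors implicit.

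### 2.1. Causal Structure

Let $I$ and $J$ be finite nonempty sets. Let $A\triangleq\bigotimes_{i\in I}A_i$ and $C\triangleq\bigotimes_{j\in J}C_j$. A unitary $U\colon A\to C$ determines the following subalgebras of $\mathcal B(A)$:
$$\mathcal A_i\triangleq\mathcal B(A_i),\qquad \mathcal C_j\triangleq U^*\,\mathcal B(C_j)\,U .$$
The $\mathcal A_i$ commute with one another, and so do the $\mathcal C_j$.

**Definition 2.1** (Influence). Input $i$ *influences* output $j$ if $\mathcal A_i$ and $\mathcal C_j$ do not commute. The *causal structure* $G_U\subseteq I\times J$ is the set of such pairs.

**Definition 2.2** (Shape). A *shape* is a finite directed acyclic multigraph, whose vertices are called *gates* and whose edges are called *wires*. It has a dangling input wire for each $i\in I$ and a dangling output wire for each $j\in J$. Every wire carries a Hilbert space, which is $A_i$ or $C_j$ for the dangling ones. The shape *respects* $G\subseteq I\times J$ if there is no directed path from $i$ to $j$ whenever $(i,j)\notin G$.

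A gate may have no incoming or no outgoing wire, the empty tensor product being $\mathbb C$. A set $S$ of gates is *initial* if it contains the ancestors of its members. Its *slice* consists of the wires that are inputs or leave a gate of $S$, and that do not enter a gate of $S$.

### 2.2. Quantum Control

**Definition 2.3** (Pure circuit). A *pure circuit* is a shape with, at each gate $p$, a contraction $W_p$ from the tensor product of its incoming wires to that of its outgoing wires. For an initial set $S$, we write $F_S$ for the composite of its gates, a map from $A$ to the tensor product of its slice. The *denotation* of the circuit is the composite of all its gates.

**Definition 2.4** (Sectorial circuit). A pure circuit is *sectorial* if its wires are decomposed into orthogonal subspaces, called *sectors*, so that the following hold:

- each input wire has a single sector;
- each $F_S$ is an isometry whose range is a sum of tensor products of sectors.

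**Example 2.5.** The extended circuits of [LB21] are sectorial. A sector of a wire corresponds to a value of the indices written on it, and a slice stands for a direct sum, over the indices present, of tensor products. Each gate becomes a contraction once it is extended by zero to mismatched indices. More generally, unitary routed circuits [VKB21] are pure circuits, since their gates are partial isometries.

### 2.3. Classical Control and the $\mathcal B$ Functor

A *channel* from $H$ to $K$ is a unital completely positive map $\mathcal B(K)\to\mathcal B(H)$. Distances between channels are taken in the completely bounded norm, which is the diamond norm of the Schrödinger picture.

For $W\colon H\to K$, put $\mathcal B(W)\triangleq W^*(-)W$. This assignment preserves sequential and parallel composition, and sends isometries to channels [DLPZ25]. For isometries, we have
$$\|\mathcal B(W)-\mathcal B(W')\|_{\mathrm{cb}}\le 2\|W-W'\|. \tag{1}$$

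**Definition 2.6** (Causal decomposition). A *mixed circuit* is a shape with a channel at each gate, and it denotes their composite. A *causal decomposition* of $U$ is a mixed circuit that respects $G_U$ and denotes $\mathcal B(U)$.

Classical wires would add nothing here, since every subalgebra of $\mathcal B(H)$ is the range of an idempotent channel.

**Remark 2.7.** Take an observable of output $j$ back through a mixed circuit, one gate at a time. By unitality, it acts at every stage as the identity on the wires that have no path to $j$.

The next two lemmas pass between the layers. The first shows that every extended or routed decomposition gives one in the sense of Definition 2.6.

**Lemma 2.8** (From pure to mixed). *If a pure circuit denotes an isometry, then there is a mixed circuit of the same shape in which every initial set $S$ composes to $\mathcal B(F_S)$.*

*Proof.* Choose a state $\omega_p$ on the outgoing wires of each gate $p$, and define the channel
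$$\Phi_p(b)\triangleq W_p^*bW_p+\omega_p(b)(1-W_p^*W_p).$$
Expanding the composite over $S$ gives $\mathcal B(F_S)+\Psi$, with $\Psi$ completely positive. The contraction $F_S$ is an isometry, because following it by another contraction gives an isometry. Hence $\Psi(1)=0$, and so $\Psi=0$. ∎

**Lemma 2.9** (From mixed to pure). *Let a mixed circuit denote $\mathcal B(U)$, with $U$ unitary. After adding one output wire to each gate, its shape carries a pure circuit of isometries that denotes $\psi\mapsto U\psi\otimes\chi$, for some unit vector $\chi$ on the added wires.*

*Proof.* By Stinespring's theorem, each gate is $b\mapsto W_p^*(b\otimes1)W_p$ for an isometry $W_p$. The composite $V$ of these isometries satisfies $V^*(b\otimes 1)V=U^*bU$. For unitary $b$, this says that the isometries $V_1\triangleq VU^*bU$ and $V_2\triangleq(b\otimes1)V$ satisfy $V_1^*V_2=1$, so they are equal. Thus $VU^*$ intertwines $b$ with $b\otimes1$ for every $b$, and it has the form $1\otimes\chi$. ∎

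## 3. Counterexamples

We treat sectorial circuits first (§3.1). We then derive a necessary condition for any causal decomposition (§3.2), and give a unitary that violates it (§3.3).

Both counterexamples have $I=J=\{0,1,2,3\}$. The spaces $A_j$ and $C_j$ are qubits for $j\in\{1,2,3\}$, and
$$A_0\triangleq Q\otimes C_1\otimes C_2\otimes C_3,\qquad C_0\triangleq Q\otimes A_1\otimes A_2\otimes A_3$$
for a further space $Q$. We write $|x\rangle$ for the basis vectors of $A_1\otimes A_2\otimes A_3$, and $|c\rangle$ for those of $C_1\otimes C_2\otimes C_3$. The indices $j+1$ and $j+2$ are read cyclically in $\{1,2,3\}$. The relation of interest is
$$G_\star\triangleq(I\times J)\setminus\{(1,1),(2,2),(3,3)\}.$$

### 3.1. Sectorial Circuits

Let $Q$ be a qubit. The unitary $U_{\mathrm{sum}}$ of the introduction swaps $Q$ with $C_j$ exactly when $(x_{j+1},x_{j+2})=(1,0)$. Let $\Pi_j$ be the projection onto this condition.

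**Lemma 3.1.** $G_{U_{\mathrm{sum}}}\subseteq G_\star$.

*Proof.* For a one-qubit operator $b$ and $j\in\{1,2,3\}$, we have $U_{\mathrm{sum}}^*\,b_{C_j}U_{\mathrm{sum}}=\Pi_j\,b_Q+(1-\Pi_j)\,b_{C_j}$. This acts trivially on $A_j$. ∎

**Theorem 3.2** (Failure of Quantum Control). *If a sectorial circuit respects $G_\star$ and denotes $V$, then $\|\mathcal B(V)-\mathcal B(U_{\mathrm{sum}})\|_{\mathrm{cb}}\ge 1/12$.*

*Proof.* Call this distance $\delta$. Let $S$ be the initial set of gates that cannot be reached from inputs $1,2,3$. Its slice contains these three inputs. Any other wire of the slice is an output, or enters a gate reachable from one of these inputs. In both cases, there is some $j\in\{1,2,3\}$ such that the wire has no path to output $j$.

Choose one such $j$ for each of these wires, and let $K_j$ be the tensor product of those assigned to $j$. Then $F_S=F\otimes1$, where
$$F\colon A_0\to K_1\otimes K_2\otimes K_3$$
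is an isometry whose range is a sum of products of sectors.

Let $\Gamma_j$ be the group of unitaries of $K_j$ that preserve each product of sectors. The range of $F$ is a sum of pairwise inequivalent irreducible representations of $\Gamma_1\times\Gamma_2\times\Gamma_3$. Hence $g\mapsto F^*gF$ is a unitary representation on $A_0$ whose commutant is commutative.

Let $\mathbb E_j\colon\mathcal B(A_0)\to\mathcal B(A_0)$ be the Haar average of conjugation by $F^*gF$ over $g\in\Gamma_j$. These three maps are commuting contractions. Their product $\mathbb E$ takes values in the commutant.

Fix $j$ and a Pauli matrix $\sigma\in\{X,Z\}$. By Lemma 2.8 and Remark 2.7, we have $V^*\sigma_{C_j}V=F_S^*OF_S$, where $O$ acts trivially on $K_j$. Choose $x$ with $(x_{j+1},x_{j+2})=(1,0)$. The operator $F^*\langle x|O|x\rangle F$ is fixed by $\mathbb E_j$, and it is within $\delta$ of
$$\langle x|U_{\mathrm{sum}}^*\,\sigma_{C_j}U_{\mathrm{sum}}|x\rangle=\sigma_Q.$$
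Thus $\|\mathbb E_j\sigma_Q-\sigma_Q\|\le2\delta$ for each $j$, and so $\|\mathbb E\sigma_Q-\sigma_Q\|\le6\delta$. Since $\mathbb EX_Q$ and $\mathbb EZ_Q$ are commuting contractions,
$$2=\big\|[X_Q,Z_Q]-[\mathbb EX_Q,\mathbb EZ_Q]\big\|\le24\delta.\qquad∎$$

### 3.2. Derivations

A *derivation* of $\mathbb C$ is an additive map $\partial\colon\mathbb C\to\mathbb C$ such that $\partial(ab)=(\partial a)b+a\,\partial b$. It vanishes on $\mathbb Q$, and it need not be continuous.

**Lemma 3.3.** *If $t$ is transcendental, there is a derivation such that $\partial(f(t))=f'(t)$ for every rational function $f$ over $\mathbb Q$.*

*Proof.* Extend $t$ to a transcendence basis of $\mathbb C$ over $\mathbb Q$, and take the partial derivative in $t$ on the field that this basis generates. In characteristic zero, derivations extend to algebraic extensions. ∎

We fix an orthonormal basis of every wire and apply $\partial$ to matrices entrywise. The Leibniz rule then holds for products and tensor products, and $\partial$ vanishes on permutation matrices.

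**Lemma 3.4** (Rigidity). *Suppose that a mixed circuit respects $G$ and denotes $\mathcal B(U)$, with $U$ unitary. For every derivation $\partial$, the matrix $U^*\partial U$ is a finite sum of operators $h$ with the following property: for each $(i,j)\notin G$, the operator $h$ commutes with $\mathcal A_i$ or with $\mathcal C_j$.*

*Proof.* Let $V=U\otimes\chi$ be the denotation of the pure circuit of Lemma 2.9. By the Leibniz rule, $\partial V=\sum_pD_p$, where $D_p$ is the same composite with $W_p$ replaced by $\partial W_p$. Putting $h_p\triangleq V^*D_p$, we obtain
$$U^*\partial U=-(\chi^*\partial\chi)\,1+\sum_ph_p .$$
The scalar term commutes with everything, so it remains to treat $h_p$.

Let $S$ be any initial set that contains the strict ancestors of $p$, but not $p$. Then $V=LW_pF_S$ and $D_p=L(\partial W_p)F_S$, where $L$ is the isometry formed by the remaining gates. Hence
$$h_p=F_S^*\,k_p\,F_S,\qquad k_p\triangleq W_p^*\,\partial W_p ,$$
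and $k_p$ acts only on the incoming wires of $p$. If $(i,j)\notin G$, at least one of the following cases applies.

- *There is no path from $i$ to $p$.* Take for $S$ the set of strict ancestors of $p$. Both $F_S$ and $k_p$ act as the identity on wire $i$, so $h_p$ commutes with $\mathcal A_i$.

- *There is no path from $p$ to $j$.* Take for $S$ the set of gates other than $p$ that cannot be reached from $p$. Wire $j$ lies in its slice, and both $LW_p$ and $k_p$ act as the identity on it. Let $b\in\mathcal B(C_j)$ and $\beta\triangleq U^*bU$. Cancelling the isometry $LW_p$ in $bV=V\beta$ gives $bF_S=F_S\beta$. The adjoint of the same equation for $b^*$ is $F_S^*b=\beta F_S^*$. Therefore
$$\beta h_p=F_S^*\,b\,k_pF_S=F_S^*\,k_p\,bF_S=h_p\beta.\qquad∎$$

### 3.3. Mixed Circuits

Now let $Q\triangleq\mathbb C^3$, with standard basis $e_1,e_2,e_3$, and let $s\triangleq e_1+e_2+e_3$. For a real $t>0$, put
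$$a_j\triangleq e_j+ts,\qquad b_j\triangleq(1+3t)e_j-ts .$$
These six real vectors span distinct lines, and $a_j\perp b_k$ whenever $j\ne k$. For a real vector $v\neq 0$, let $r(v)\triangleq1-2vv^{\mathsf T}/(v^{\mathsf T}v)$ be the associated reflection. Define
$$R_j(x)\triangleq\begin{cases}r(a_j)&\text{if }(x_{j+1},x_{j+2})=(1,0),\\ r(b_j)&\text{if }(x_{j+1},x_{j+2})=(0,1),\\ 1&\text{otherwise.}\end{cases}$$

If $x$ is $000$ or $111$, all three matrices are the identity. Otherwise they are $1$, $r(a_j)$ and $r(b_k)$, for some $j\ne k$. In both cases they commute.

**Definition 3.5.** Let $R(x,c)\triangleq R_1(x)^{c_1}R_2(x)^{c_2}R_3(x)^{c_3}$, which is a real symmetric involution. The unitary $U_t$ is given by
$$|x\rangle\otimes|c\rangle\otimes q\ \mapsto\ |x\rangle\otimes|c\rangle\otimes R(x,c)\,q .$$

**Lemma 3.6.** *Let $j\in\{1,2,3\}$, let $X_j,Z_j$ be the Pauli matrices on $C_j$, and let $R_j\triangleq\sum_x|x\rangle\langle x|\otimes R_j(x)$. Then $\mathcal C_j$ is generated by $Z_j$ and $X_jR_j$. In particular, $G_{U_t}\subseteq G_\star$.*

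*Proof.* Write $c^j$ for $c$ with bit $j$ flipped. By commutativity, $R(x,c^j)R(x,c)=R_j(x)$. Hence $U_t^*X_jU_t=X_jR_j$, while $U_t^*Z_jU_t=Z_j$. Neither operator acts on $A_j$, since $R_j(x)$ does not depend on $x_j$. ∎

**Lemma 3.7.** *Let $u,v\in\mathbb R^3$ be linearly independent. A complex matrix $h$ that commutes with $r(u)$ and $r(v)$ satisfies $h^{\mathsf T}=h$.*

*Proof.* The matrix $h$ preserves the lines $\mathbb Cu$, $\mathbb Cv$ and $u^\perp\cap v^\perp$. If $u\perp v$, it is diagonal in a real orthonormal basis. Otherwise, applying $h\,uu^{\mathsf T}=uu^{\mathsf T}h$ to $v$ shows that $u$ and $v$ have the same eigenvalue. Then $h$ is scalar on their span, and it is again diagonal in a real orthonormal basis. ∎

**Theorem 3.8** (Failure of Exact Decompositions). *Let $t>0$ be transcendental, for instance $t=\pi$. No mixed circuit that respects $G_\star$ denotes $\mathcal B(U_t)$. In particular, $U_t$ has no causal decomposition, whether extended, routed or made of arbitrary channels.*

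*Proof.* Suppose that there is such a circuit. Take $\partial$ from Lemma 3.3, and let $h$ be one of the summands of $U_t^*\partial U_t$ given by Lemma 3.4. Consider its diagonal blocks $h(x,c)\triangleq\langle x,c|h|x,c\rangle\in\mathcal B(Q)$.

Let $\Theta$ be the set of $j\in\{1,2,3\}$ such that $h$ commutes with $\mathcal C_j$. For $k\in\{1,2,3\}\setminus\Theta$, the operator $h$ commutes with $\mathcal A_k$, so $h(x,c)$ does not depend on $x_k$. For $j\in\Theta$, commutation with $X_jR_j$ gives
$$h(x,c^j)=R_j(x)\,h(x,c)\,R_j(x). \tag{2}$$
We distinguish three cases.

- *$\Theta$ is empty.* Then $h(x,c)$ depends only on $c$.

- *$\Theta=\{1,2,3\}$.* Then (2) gives $h(x,c)=R(x,c)\,h(x,000)\,R(x,c)$.

- *$\Theta$ has one or two elements.* We show that every block is symmetric. Take $j\in\Theta$ and $k\notin\Theta$, so that $k$ is $j+1$ or $j+2$. Changing $x_k$ does not alter the blocks, and one of its two values makes $R_j(x)=1$. So (2) gives $h(x,c^j)=h(x,c)$ for all $x$ and $c$. By (2) again, $h(x,c)$ always commutes with $R_j(x)$.

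  The other value of $x_k$ now shows that $h(x,c)$ commutes with $r(a_j)$ or $r(b_j)$. If $\Theta$ has two elements, this gives two distinct reflections, one for each element. If $\Theta=\{j\}$, both $x_{j+1}$ and $x_{j+2}$ can be changed, and we get both $r(a_j)$ and $r(b_j)$. In either situation, Lemma 3.7 applies.

Write $R$ for $R(x,c)$. The corresponding block of $U_t^*\partial U_t$ is $R\,\partial R$, which is antisymmetric because $R=R^{\mathsf T}$ and $R^2=1$. Add up the summands and take antisymmetric parts. The third case disappears, and conjugation by $R$ commutes with transposition. Hence there are matrices $f(c)$ and $g(x)$ such that
$$R\,\partial R=f(c)+R\,g(x)\,R\qquad\text{for all }x,c.$$

Put $f_0\triangleq f(000)$. When $c=000$, we have $R=1$, so $g(x)=-f_0$ for all $x$. When $x=000$, we also have $R=1$, so $f(c)=f_0$ for all $c$. It follows that
$$\partial R=Rf_0-f_0R\qquad\text{for all }x,c .$$

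Both $r(a_1)$ and $r(a_2)$ occur among the matrices $R(x,c)$. Thus $\partial\big(r(a_1)r(a_2)\big)$ is a commutator, and its trace is zero. On the other hand,
$$\operatorname{tr}\big(r(a_1)r(a_2)\big)=4\kappa(t)^2-1,\qquad \kappa(t)\triangleq\frac{2t+3t^2}{1+2t+3t^2}.$$
Applying $\partial$ gives $8\kappa(t)\kappa'(t)$, which is positive for $t>0$. This is a contradiction.

The last claim of the theorem follows from Lemmas 2.8 and 3.6. ∎

## 4. Combining Classical and Quantum Control

We now prove the positive result. We construct an encoding in which one pointer is used for both kinds of control (§4.1). Iterating it turns commutation relations into tensor factors (§4.2), from which we obtain the circuit (§4.3).

### 4.1. A Pointer in Superposition

Let $H$ have dimension $d$, let $\Omega\in H\otimes H$ be a maximally entangled unit vector, and let $N\ge1$. We call the factors of $H^{\otimes N}$ *ports*, and we write $m^{(k)}$ for an operator $m$ acting on port $k$.

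Let $P_k\colon H\to H^{\otimes N}\otimes H^{\otimes(N-1)}$ be the isometry that puts its argument in port $k$ and pairs the other ports, in order, with the last $N-1$ factors through copies of $\Omega$. Put
$$Y\triangleq H^{\otimes(N-1)}\otimes\mathbb C^N,\qquad P\triangleq\frac1{\sqrt N}\sum_{k=1}^NP_k\otimes|k\rangle\ \colon\ H\to H^{\otimes N}\otimes Y .$$
The map $P$ is an isometry, and we call the factor $\mathbb C^N$ the *pointer*. The next lemma is a form of port-based teleportation [IH08]. It says that the holder of $Y$ can act on the data without touching any port.

**Lemma 4.1.** *For every unitary $m$ on $H$, there is a unitary $\hat m$ on $Y$ such that $\|\hat mP-Pm\|\le2\sqrt{d^3/N}$.*

*Proof.* Add a reference copy of $H$, and let $\xi_m\triangleq(Pm\otimes1)\Omega$. Let $\rho_m$ be its reduced state on the ports and the reference, a space of dimension $D\triangleq d^{N+1}$.

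We have $\rho_m=\frac1N\sum_k\tau_k$, where $\tau_k$ is maximally entangled between port $k$ and the reference, and maximally mixed on the other ports. Here $\operatorname{tr}\tau_k^2=d^2/D$, and $\operatorname{tr}\tau_k\tau_l=1/D$ for $k\ne l$. Every $\mu\ge0$ satisfies $(\sqrt\mu-D^{-1/2})^2\le D(\mu-D^{-1})^2$. Summing over the eigenvalues of $\rho_m$ gives
$$\big\|\sqrt{\rho_m}-D^{-1/2}1\big\|_2^2\le D\operatorname{tr}\rho_m^2-1=\frac{d^2-1}{N}.$$
This holds for $m=1$ too, so $\|\sqrt{\rho_1}-\sqrt{\rho_m}\|_2\le2d/\sqrt N$.

By Uhlmann's theorem [Wat18], some unitary $\hat m$ on $Y$ satisfies $\langle\xi_m,\hat m\xi_1\rangle=\|\sqrt{\rho_1}\sqrt{\rho_m}\|_1$. Therefore
$$\|\hat m\xi_1-\xi_m\|^2\le2-2\operatorname{tr}\big(\sqrt{\rho_1}\sqrt{\rho_m}\big)=\|\sqrt{\rho_1}-\sqrt{\rho_m}\|_2^2 .$$
Finally, $\|\hat mP-Pm\|\le\|\hat mP-Pm\|_2=\sqrt d\,\|\hat m\xi_1-\xi_m\|$. ∎

We need a version in which $Y$ gives access to a chosen subalgebra $M$, while the commutant of $M$ remains accessible without $Y$.

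**Proposition 4.2.** *Let $M\subseteq\mathcal B(H)$ be a subalgebra, let $\Gamma$ be the unitary group of its commutant, and let $\varepsilon>0$. There are an integer $N$, a finite-dimensional unitary representation $\lambda$ of $\Gamma$ on a space $L$, and an isometry $T\colon H\to L\otimes H^{\otimes N}\otimes Y$ with the following properties.*

1. *(Classical control) For every $m\in\mathcal B(H)$, we have $\big(\sum_km^{(k)}\otimes|k\rangle\langle k|\big)T=Tm$.*
2. *(Quantum control) For every unitary $m\in M$, there is a unitary $\hat m$ on $Y$ with $\|\hat mT-Tm\|\le\varepsilon$.*
3. *(No control) For every $h\in\Gamma$, we have $(\lambda_h\otimes h^{\otimes N})T=Th$.*

*Proof.* Choose $N\ge4d^3/\varepsilon^2$. Equip $\Gamma$ with its Haar probability measure, and let $(\lambda_hf)(g)\triangleq f(h^{-1}g)$ on $L^2(\Gamma)$. Define an isometry into the space of functions from $\Gamma$ to $H^{\otimes N}\otimes Y$ by
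$$(T\psi)(g)\triangleq g^{\otimes N}Pg^{-1}\psi=\frac1{\sqrt N}\sum_k\Big(\prod_{l\ne k}g^{(l)}\Big)P_k\psi\otimes|k\rangle. \tag{3}$$
Its coordinates are homogeneous polynomials of degree $N-1$ in the entries of $g$. Such polynomials span a finite-dimensional $\lambda$-invariant subspace of $L^2(\Gamma)$, which we take for $L$.

Property 1 follows from the last expression in (3), since $m^{(k)}P_k=P_km$ and $m^{(k)}$ commutes with $g^{(l)}$ for $l\neq k$.

For property 2, take $\hat m$ from Lemma 4.1. It commutes with $g^{\otimes N}$, and $m$ commutes with $g$. So
$$(\hat mT\psi-Tm\psi)(g)=g^{\otimes N}(\hat mP-Pm)g^{-1}\psi ,$$
which has norm at most $\varepsilon\|\psi\|$ for every $g$.

For property 3, we compute
$$\big((\lambda_h\otimes h^{\otimes N})T\psi\big)(g)=h^{\otimes N}(h^{-1}g)^{\otimes N}Pg^{-1}h\psi=(Th\psi)(g).\qquad∎$$

Property 1 uses only the diagonal algebra of the pointer. It can therefore be offered to many parties at once, by giving each a copy of $k$. Property 2 then remains available to a party who can reach all the copies.

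### 4.2. Localization

**Definition 4.3** (Layout). A *layout* on a finite simple graph consists of a Hilbert space $K_v$ for each vertex $v$ and a Hilbert space $K_e$ for each edge $e$. We write $K$ for the tensor product of all of them. The *region* of $v$ is $K[v]\triangleq K_v\otimes\bigotimes_{e\ni v}K_e$.

Distinct non-adjacent vertices have disjoint regions.

**Theorem 4.4** (Localization). *Let $(M_v)_v$ be subalgebras of $\mathcal B(H)$, indexed by the vertices of a finite nonempty simple graph. Suppose that the algebras of distinct non-adjacent vertices commute. For every $\varepsilon>0$, there are a layout and an isometry $V\colon H\to K$ with the following property. For every vertex $v$ and every unitary $m\in M_v$, some unitary $\hat m$ on $K[v]$ satisfies*
$$\|\hat mV-Vm\|\le\varepsilon .$$

*Proof.* Call such an $\hat m$ a *lift* of $m$. We argue by induction on the number of vertices, for all $H$ simultaneously. With one vertex $v$, take $K_v=H$ and $V=1$.

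Otherwise, fix a vertex $v$ and apply Proposition 4.2 to $M_v$. On $\tilde H\triangleq L\otimes H^{\otimes N}$, define a subalgebra $\tilde M_w$ for each $w\ne v$ as follows.

- If $w$ is adjacent to $v$, it is generated by the operators $m^{(k)}$, for $m\in M_w$ and $1\le k\le N$.
- If $w$ is not adjacent to $v$, it is generated by the operators $\lambda_h\otimes h^{\otimes N}$, for unitary $h\in M_w$. These are defined because $M_w$ commutes with $M_v$.

Let $w,w'\neq v$ be distinct and non-adjacent. Then $M_w$ commutes with $M_{w'}$, so the generators of $\tilde M_w$ and $\tilde M_{w'}$ commute on every port. They also commute on $L$, since $\lambda$ is a representation. The induction hypothesis, applied to the graph without $v$, thus gives a layout and an isometry $\tilde V\colon\tilde H\to\tilde K$ with error $\varepsilon$.

Extend this layout by $K_v\triangleq Y$, and by $K_{vw}\triangleq\mathbb C^N$ for each neighbour $w$ of $v$. Let $\Delta\colon Y\to K[v]$ be the isometry that copies the pointer to these edges:
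$$\Delta(\eta\otimes|k\rangle)\triangleq(\eta\otimes|k\rangle)\otimes\bigotimes_{w\sim v}|k\rangle_{K_{vw}} .$$
Put $V\triangleq(\tilde V\otimes\Delta)T$. We construct a lift of each unitary $m\in M_w$.

- *$w=v$.* Take the unitary $u$ on $Y$ given by property 2. Then $\hat m\triangleq\Delta u\Delta^*+(1-\Delta\Delta^*)$ is a unitary on $K[v]$ with $\hat m\Delta=\Delta u$. Hence $\|\hat mV-Vm\|=\|uT-Tm\|\le\varepsilon$.

- *$w\ne v$ is not adjacent to $v$.* Let $\hat m$ be a lift along $\tilde V$ of $\tilde m\triangleq\lambda_m\otimes m^{\otimes N}$. By property 3,
$$\hat mV-Vm=\big((\hat m\tilde V-\tilde V\tilde m)\otimes\Delta\big)T,$$
which has norm at most $\varepsilon$.

- *$w$ is adjacent to $v$.* Let $u_k$ be a lift along $\tilde V$ of $m^{(k)}$. Then $\hat m\triangleq\sum_ku_k\otimes|k\rangle\langle k|_{K_{vw}}$ is a unitary on $K[w]$. By property 1 and the definition of $\Delta$,
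$$\hat mV-Vm=(1\otimes\Delta)\Big(\sum_k\big(u_k\tilde V-\tilde Vm^{(k)}\big)\otimes|k\rangle\langle k|\Big)T .$$
The middle factor is block diagonal, and each block has norm at most $\varepsilon$. ∎

The hypothesis is also necessary. Lifts on disjoint regions commute, so the unitaries that they lift commute up to $4\varepsilon$.

### 4.3. Approximate Decompositions

Lifts allow us to move a whole subsystem into or out of the code.

**Lemma 4.5.** *Let $V$ be as in Theorem 4.4, and let $\iota\colon\mathcal B(E)\to M_v$ be a unital $*$-homomorphism. Let $\mathrm{sw}$ be the unitary on $E\otimes H$ obtained by applying $\mathrm{id}\otimes\iota$ to the swap of $E\otimes E$. There is a unitary $\widehat{\mathrm{sw}}$ on $E\otimes K[v]$ such that*
$$\|\widehat{\mathrm{sw}}\,(1\otimes V)-(1\otimes V)\,\mathrm{sw}\|\le3\varepsilon .$$

*Proof.* Consider first a unitary $\sum_k|f_k\rangle\langle f_k|\otimes m_k$, where $(f_k)$ is an orthonormal basis of $E$ and each $m_k\in M_v$ is unitary. Replacing each $m_k$ by a lift gives a block diagonal error, of norm at most $\varepsilon$.

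Now index a basis of $E$ by $\mathbb Z_n$. The swap factors as
$$|a,b\rangle\mapsto|a,a+b\rangle\mapsto|{-b},a+b\rangle\mapsto|{-b},a\rangle\mapsto|b,a\rangle .$$
The first and third steps are controlled by the first factor in the given basis. The second step applies powers of the cyclic shift to the first factor, so it is controlled by that factor in the Fourier basis. After applying $\mathrm{id}\otimes\iota$, each of these three steps has the form above. The last step acts on $E$ alone and causes no error. ∎

**Theorem 4.6** (Approximate Decomposition). *For every unitary $U\colon A\to C$ and every $\varepsilon>0$, there is a mixed circuit with denotation $\Phi$ such that:*

- *there is a path from $i$ to $j$ if and only if $i$ influences $j$;*
- $\|\Phi-\mathcal B(U)\|_{\mathrm{cb}}\le\varepsilon$.

*The circuit consists of one state preparation, one gate for each input, and one gate for each output.*

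*Proof.* Consider the bipartite graph on $I\sqcup J$ with edge set $G_U$. By Definition 2.1, the subalgebras $\mathcal A_i$ and $\mathcal C_j$ of $\mathcal B(A)$ satisfy the hypothesis of Theorem 4.4. Apply it with error $\delta\triangleq\varepsilon/(6|I|+6|J|)$, to obtain $V\colon A\to K$.

Let $E_i$ be a copy of $A_i$, and let $E_j$ be a copy of $C_j$. Apply Lemma 4.5 to the identification $\mathcal B(E_i)\cong\mathcal A_i$, and to the map $b\mapsto U^*bU$ from $\mathcal B(E_j)$ to $\mathcal C_j$. This gives unitaries $\widehat{\mathrm{sw}}_i$ and $\widehat{\mathrm{sw}}_j$. Fix unit vectors $\varphi\in A$ and $\gamma=\bigotimes_j\gamma_j\in C$. The circuit has the following gates.

1. A source prepares $V\varphi$. It sends $K[i]$ to gate $i$ for each $i\in I$, and $K_j$ to gate $j$ for each $j\in J$.
2. Gate $i$ receives input $i$ as $E_i$ and applies $\widehat{\mathrm{sw}}_i$. It sends $K_{ij}$ to gate $j$ for each $(i,j)\in G_U$, and discards $E_i$ and $K_i$.
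3. Gate $j$ now holds $K[j]$. It prepares $E_j$ in the state $\gamma_j$, applies $\widehat{\mathrm{sw}}_j$, outputs $E_j$ and discards $K[j]$.

The paths from inputs to outputs are exactly those of $G_U$.

Before anything is discarded, the circuit is the isometry
$$W\psi\triangleq\prod_j\widehat{\mathrm{sw}}_j\ \prod_i\widehat{\mathrm{sw}}_i\ (\psi\otimes\gamma\otimes V\varphi).$$
The unencoded swaps act as follows:
$$\psi\otimes\gamma\otimes\varphi\ \xmapsto{\ \prod_i\mathrm{sw}_i\ }\ \varphi\otimes\gamma\otimes\psi\ \xmapsto{\ \prod_j\mathrm{sw}_j\ }\ \varphi\otimes U\psi\otimes U^*\gamma .$$
Moving $V$ past the swaps one at a time shows that $W$ is within $3(|I|+|J|)\delta=\varepsilon/2$ of the isometry $\psi\mapsto\varphi\otimes U\psi\otimes VU^*\gamma$. Discarding the first and last factors turns the latter into $\mathcal B(U)$. The bound now follows from (1). ∎

The theorem extends to channels. Given $G\subseteq I\times J$, let $\mathrm{Circ}(G)$ be the set of denotations of mixed circuits that respect $G$. Let $\mathrm{Dil}(G)$ be the set of channels $b\mapsto\langle\varphi|U^*(b\otimes1)U|\varphi\rangle$, where $\varphi\in A_\bullet$ is a unit vector and $U\colon A\otimes A_\bullet\to C\otimes C_\bullet$ is a unitary with $G_U\cap(I\times J)\subseteq G$.

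**Corollary 4.7** (Soundness and Completeness). *For every $G$,*
$$\mathrm{Circ}(G)\subseteq\mathrm{Dil}(G)\subseteq\overline{\mathrm{Circ}(G)} .$$
*The first inclusion is strict for $G=G_\star$.*

*Proof.* Given a mixed circuit, replace each gate by a unitary with a fresh ancilla and a discarded output. Collect the ancillas into $A_\bullet$ and the discarded outputs into $C_\bullet$. Remark 2.7 gives the first inclusion.

For the second, apply Theorem 4.6 to the dilation, prepare $\varphi$ on $A_\bullet$ and discard $C_\bullet$. This adds no path from $I$ to $J$ and does not increase the error. Strictness follows from Lemma 3.6 and Theorem 3.8. ∎

## 5. Illustrative Examples

We first return to the example of the introduction. We then give two applications of the positive result.

**Example 5.1** (*Summoning*). The channel $\mathcal B(U_{\mathrm{sum}})$ belongs to $\mathrm{Circ}(G_\star)$, by a coherent version of the protocol of [HM16].

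A first gate encodes $Q$ into three shares, any two of which determine it [CGL99]. Share $k$ goes to a gate that also receives $A_k$. That gate routes the share to the gate of output $k-1$ if $x_k=1$, and to that of output $k+1$ otherwise. It sends a blank to the other one, and a copy of $x_k$ to both.

The gate of output $j$ receives $C_j$ from the first gate. When $(x_{j+1},x_{j+2})=(1,0)$ it holds two shares, and it swaps the encoded qubit with $C_j$. All remaining registers go to a last gate, which undoes the routing, the copying and the encoding.

By Theorem 3.2, this circuit cannot be replaced by a sectorial one, even approximately.

**Example 5.2** (*Cellular automata*). Let $U$ act on qudits placed on any finite graph, and suppose that each site influences only the sites within distance $r$. By Theorem 4.6, $U$ can be implemented to any precision from a shared state and one round of messages of range $r$. No assumption is needed on the dimension of the lattice or on the type of the automaton.

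**Example 5.3** (*Realizability in spacetime*). Place the inputs and outputs at points of Minkowski space, and let $G$ be causal precedence. The absence of superluminal signalling does not make a channel realizable [BGNP01]. Van der Lugt conjectured that the only exceptions are fine-tuned [vdL24].

Read "not fine-tuned" as membership in $\mathrm{Dil}(G)$. Corollary 4.7 then proves this conjecture up to arbitrarily small error. The source is placed in the common past, and every other operation takes place at an input or output point. The same corollary shows that the error cannot always be removed for general $G$ with finite-dimensional systems.

## 6. Conclusion and Perspectives

The causal decomposition conjecture fails at the first size that was open, four inputs and four outputs, and arbitrary finite-dimensional channels do not repair it (§3). Causal and compositional structure nevertheless agree up to closure, provided that the gates may be channels (§4). That proviso is needed, since sectorial circuits can remain at a constant distance.

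We leave three questions open. First, Theorem 3.8 uses finite-dimensional wires and a transcendental parameter. We do not know whether infinite-dimensional wires always allow exact decompositions, or whether some unitary with algebraic entries defeats all mixed circuits.

Second, the circuit of Theorem 4.6 begins with a shared state. When some input influences every output, the source can be merged with the gate of that input. We do not know whether it can be avoided in general.

Finally, each step of the induction in Theorem 4.4 exponentiates the dimension. It would be useful to know the true cost of an approximate decomposition, even for $U_t$.

## References

[ANW11] P. Arrighi, V. Nesme, R. Werner. Unitarity plus causality implies localizability. *J. Comput. Syst. Sci.* 77(2), 2011.

[BGNP01] D. Beckman, D. Gottesman, M. A. Nielsen, J. Preskill. Causal and localizable quantum operations. *Phys. Rev. A* 64, 052309, 2001.

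[BK11] S. Beigi, R. König. Simplified instantaneous non-local quantum computation with applications to position-based cryptography. *New J. Phys.* 13, 093036, 2011.

[BW16] Ä. Baumeler, S. Wolf. The space of logically consistent classical processes without causal order. *New J. Phys.* 18, 013036, 2016.

[CGL99] R. Cleve, D. Gottesman, H.-K. Lo. How to share a quantum secret. *Phys. Rev. Lett.* 83, 648, 1999.

[DLPZ25] K. Dave, L. Lemonnier, R. Péchoux, V. Zamdzhiev. A programming language combining quantum and classical control. arXiv preprint, November 2025.

[Dol19] K. Dolev. Constraining the doability of relativistic quantum tasks. arXiv:1909.05403, 2019.

[EK09] B. Eastin, E. Knill. Restrictions on transversal encoded quantum gate sets. *Phys. Rev. Lett.* 102, 110502, 2009.

[ESW02] T. Eggeling, D. Schlingemann, R. F. Werner. Semicausal operations are semilocalizable. *Europhys. Lett.* 57, 782, 2002.

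[FGMS26] M. Folkertsma, D. Grinko, G. Muuss, F. Speelman. Perfect non-local quantum computation is impossible. arXiv:2609.40228, 2026.

[Got00] D. Gottesman. Theory of quantum secret sharing. *Phys. Rev. A* 61, 042311, 2000.

[HM16] P. Hayden, A. May. Summoning information in spacetime, or where and when can a qubit be? *J. Phys. A* 49, 175304, 2016.

[HNPS21] P. Hayden, S. Nezami, S. Popescu, G. Salton. Error correction of quantum reference frame information. *PRX Quantum* 2, 010326, 2021.

[IH08] S. Ishizaka, T. Hiroshima. Asymptotic teleportation scheme as a universal programmable quantum processor. *Phys. Rev. Lett.* 101, 240501, 2008.

[LB21] R. Lorenz, J. Barrett. Causal and compositional structure of unitary transformations. *Quantum* 5, 511, 2021.

[SW05] B. Schumacher, M. D. Westmoreland. Locality and information transfer in quantum operations. *Quantum Inf. Process.* 4(1), 13–34, 2005.

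[vdL24] T. van der Lugt. Causally faithful circuits for relativistic realisability, or: What can you do in a spacetime? Talk at Causalworlds, PIRSA:24090098, 2024.

[vdLL26] T. van der Lugt, R. Lorenz. Unitary causal decompositions: a characterisation via lattice theory. arXiv:2508.11762, accepted in *Quantum*, 2026.

[VKB21] A. Vanrietvelde, H. Kristjánsson, J. Barrett. Routed quantum circuits. *Quantum* 5, 503, 2021.

[VMA25] A. Vanrietvelde, O. Mestoudjian, P. Arrighi. Causal decompositions of one-dimensional quantum cellular automata. arXiv:2506.22219, 2025.

[Wat18] J. Watrous. *The Theory of Quantum Information*. Cambridge University Press, 2018.
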